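\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Orthogonal domain walls in B\'enard-Rayleigh convection:\\ a short proof of a corrected existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near the onset of B\'enard-Rayleigh convection, a steady wall between two orthogonal sets of rolls is a heteroclinic orbit of an 8-dimensional reversible system. Iooss stated that such walls always form a one-parameter family, along which one wave number varies with the shift of the rolls. An exact example shows that this is false in the class of systems for which it was derived. We prove a corrected theorem, for every value $g>1$ of the coupling coefficient, by one contraction and two balance laws. If an explicit combination $\Gamma$ of cubic coefficients is positive, there are two closed curves of walls, parametrized by the shift, and both wave numbers are selected at leading order. If $\Gamma<0$, there is no wall near the limiting profile.
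\end{abstract}

\section{Introduction}

\begin{remark}
The aim of this work was a simpler proof of the main theorem (Theorem 8) of \cite{Io}. That theorem cannot be proved as stated from the hypotheses used there: Proposition \ref{P} gives counterexamples. We prove instead the corrected Theorem \ref{T}. It contains a sign condition, which is sharp except in the borderline case. We have not evaluated this sign for the physical coefficients.
\end{remark}

A fluid layer heated from below starts to convect when the Rayleigh number $\mathcal R$ exceeds a critical value $\mathcal R_c$. The flow then commonly consists of patches of rolls with different orientations, which meet along domain walls. Haragus and Iooss \cite{HI} constructed symmetric walls for the Navier-Stokes-Boussinesq (N-S-B) equations. Orthogonal walls were analysed formally by Manneville and Pomeau \cite{MP}. Their motion in non-variational models is studied numerically in \cite{HV}.

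Buffoni, Haragus and Iooss \cite{BHI} reduced the steady N-S-B equations to a system with principal part
\begin{equation}\label{trunc}
A_{xxxx}=A(1-A^2-gB^2),\qquad B_{xx}=\eps^2B(-1+gA^2+B^2).
\end{equation}
They obtained by minimization an orbit of (\ref{trunc}) from $M_-=(1,0)$ to $M_+=(0,1)$. Iooss \cite{Io6} established transversality for $10/9\le g\le2$, outside a finite set, by a long construction of invariant manifolds. (The version quoted in \cite{Io} depends on a conjecture, which a later version removes.) The persistence argument of \cite{Io} is a Lyapunov-Schmidt reduction based on these estimates.

From these works we take only the form of the reduced system. Our proof has three steps.
\begin{itemize}
\item The limiting profile has a corner, which is smoothed by a layer of energy less than $1/9$. This bound and one Sobolev inequality make the linearization positive.
\item We fix the position of the wall and allow one derivative to jump there. The resulting problem is solved by a single contraction.
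\item The balances of angular momentum and energy give the wave numbers and the jump.
\end{itemize}

Several ingredients are borrowed. The limiting profile is in \cite{BHI}. The layer equation appears in \cite{MP}, in \cite{Io6}, and in work of Buffoni quoted there. Perturbing from a matched corner layer follows Sourdis and Fife \cite{SF}. The positivity test is of Birman-Schwinger type, and allowing a jump is Lin's method \cite{Lin}. Far-field cut-offs are used in \cite{Io,LS}, and the explicit inversion of the phase operator in \cite{Io6}. Wave number selection by conserved quantities is classical for variational models \cite{MP,MNT,LS}.

Section \ref{S2} gives the system and the results. Section \ref{S3} builds an approximate wall and inverts the linearization. Section \ref{S4} estimates the other terms, and Section \ref{S5} derives and solves the bifurcation equation. The Appendix contains the counterexamples and the construction of the rolls.

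\section{The reduced system}\label{S2}

Let $\eps^4$ be proportional to $\mathcal R^{1/2}-\mathcal R_c^{1/2}$, and let $k_c$ be the critical wave number. The rolls orthogonal to the wall have real amplitude $A$ and wave number $k_c(1+\eps^2k_-)$. Those parallel to it have complex amplitude $e^{ix/2\eps}B$ and wave number $k_c(1+\eps^2k_+)$. The reduction of \cite{BHI}, as written in \cite[Section 2]{Io}, gives
\begin{equation}\label{sys}
\begin{aligned}
A_{xxxx}&=k_-A_{xx}+A(1-k_-^2/4-A^2-g|B|^2)+\widehat f,\\
B_{xx}&=\eps^2B(-1+gA^2+|B|^2)+\widehat g,
\end{aligned}
\end{equation}
where $g>1$ and
\begin{align*}
\widehat f={}&2d_1\eps A\Im(\overline BB_x)+\eps^2\big[\sigma_0k_-A^3+d_2AA_x^2+(d_3+d_4A^2+d_5|B|^2)A_{xx}\\
&+d_7A_x(|B|^2)_x\big]+\eps^4R_1,\\
\widehat g={}&i\eps^3\big[(c_0+c_1A^2+c_2|B|^2)B_x+c_3B^2\overline{B_x}+(c_9AA_x+\eps^2q)B\big]\\
&+\eps^4\big[(c_5AA_{xx}+c_6A_x^2)B+c_7AA_xB_x\big]+\eps^6e^{-ix/2\eps}R_2 .
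\end{align*}
The coefficients are real and are named as in \cite{Io}, and $q=c_8AA_{xxx}+c_{11}A_xA_{xx}$. The remainders $R_1\in\R$ and $R_2\in\mathbb C$ are functions of $k_-$, $\eps$ and
\[
X=(A,A_x,A_{xx},A_{xxx}),\qquad Y=e^{ix/2\eps}(B,\eps^{-1}B_x).
\]
With this scaling of $Y$, they absorb the other terms displayed in \cite{Io}. They are $C^3$ in $(X,Y,k_-)$, with bounds on bounded sets that are uniform in $\eps$. The function $R_1$ is odd in $X$. The reversibility $(X,Y)\mapsto(X_0,-X_1,X_2,-X_3,\overline{Y_0},-\overline{Y_1})$ preserves $R_1$ and conjugates $R_2$.

A \emph{wall} is a solution of (\ref{sys}) which converges, with its derivatives, to the first set of rolls as $x\to-\infty$ and to the second as $x\to+\infty$ (see Lemma \ref{rolls}). Through the reduction it gives a steady solution of the N-S-B equations.

Theorem 8 of \cite{Io} asserts, for $g$ as in \cite{Io6} and small $\eps$, the existence of a family of walls with
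\begin{equation}\label{claim}
|k_+|\le c\eps^2,\qquad k_-=\mp\gamma_1\eps^{7/5}e^{-\varphi}+O(\eps^{8/5}),\qquad e^{|\varphi|}\le\eps^{-2/5}.
\end{equation}
Here $\varphi$ parametrizes a shift $z$ of the rolls parallel to the wall, and $\gamma_1$ depends on $g$ and $d_2-d_4$. No condition is placed on the other coefficients.

\begin{proposition}\label{P}
For every $g>1$ and every value of $d_2-d_4$, there are two systems of the form (\ref{sys}) with the following properties for small $\eps$ and $|k_\pm|\le1$. The first has no wall at all. Every wall of the second has $k_-=k_+=0$.
\end{proposition}

To state the corrected result, put
\[
\ell=\log\frac1\eps,\qquad
\Gamma=\frac{8(g-1)^2}{5g}\Big(d_2-d_4+\frac{d_5-2d_7+c_6-c_5}{g}\Big).
\]
We call a wall \emph{$\Lambda$-primary} if it satisfies condition (\ref{primary}) below. This means that $k_-=O(\eps^{4/5})$, and that the wall differs from the limiting profile by at most about $\Lambda$ times the size of a corner layer.

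\begin{theorem}\label{T}
Let $g>1$.

(i) Suppose that $\Gamma>0$. For small $\eps$ and for each sign, (\ref{sys}) has a $C^1$ family of $1$-primary walls, parametrized by the phase $\zeta\in\R/2\pi\mathbb Z$ of the rolls relative to the wall. They converge exponentially to the rolls, and uniformly in $\zeta$,
\[
|k_+|\le C\eps^2,\qquad k_-=\pm\eps^2\sqrt{\Gamma\ell}+O(\eps^2).
\]

(ii) For any $\Gamma$ and $\Lambda$, and for small $\eps$, every $\Lambda$-primary wall satisfies
\[
|k_+|\le C\eps^2,\qquad |k_-^2-\Gamma\eps^4\ell|\le C\eps^4\sqrt\ell .
\]
In particular there is none if $\Gamma<0$.
\end{theorem}

\begin{remark}
For $\Gamma>0$ we recover the family, the bound on $k_+$, the bound $k_-=O(\eps^{8/5})$ and all values of the shift, with no restriction on $g>1$. The variation of $k_-$ in (\ref{claim}) does not occur (see also Remark \ref{last}). For $\Gamma=0$ the theorem does not decide existence. Both systems of Proposition \ref{P} have $\Gamma=0$.
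\end{remark}

\begin{remark}
The discrepancy comes from the terms in $z^2$ and $k_-z$ in the bifurcation equation of \cite{Io}, which translation invariance cancels. Indeed, let $U_*$ be the heteroclinic of (\ref{trunc}). Let $\mathcal M$ be the self-adjoint linearization at $U_*$, so that $\mathcal M\,\partial_xU_*=0$. Differentiating (\ref{trunc}) twice shows that the quadratic terms, evaluated at $\partial_xU_*$, equal $\frac12\mathcal M\,\partial_x^2U_*$. This is orthogonal to $\partial_xU_*$, so the principal coefficient of $z^2$ is zero. The term in $k_-z$ cancels in the same way, once the correction of $U_*$ linear in $k_-$ is included.
\end{remark}

\section{Setting of the perturbed system}\label{S3}

\subsection{Solutions at infinities}

Write $k=k_-$, $\omega=k_+/2$ and $\nu=1+2\eps^2\omega$, and set
\[
t=\eps\nu x,\qquad \theta=\frac t{2\eps^2}+\zeta,\qquad e^{ix/2\eps}B=e^{i\theta}b .
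\]
As in Hopf bifurcation, the factor $\nu$ makes the fast frequency independent of $\omega$. A prime will denote $d/dt$. Put
\[
\partial=\nu\frac d{dt},\qquad\nabla=\partial+i\omega,\qquad n=|b|^2,\qquad K=\Im(\overline b\,\nabla b).
\]
Then $X=(A,\eps\partial A,\eps^2\partial^2A,\eps^3\partial^3A)$ and $Y=e^{i\theta}(b,\nabla b)$. For $U=(A,b)$, system (\ref{sys}) becomes
\begin{equation}\label{N}
\mathcal N:=\begin{pmatrix}\eps^4\partial^4A-k\eps^2\partial^2A+A(A^2+gn-1+k^2/4)-f\\ -\nabla^2b+b(n+gA^2-1)-G\end{pmatrix}=0,
\end{equation}
with
\begin{align*}
f={}&\eps^2(2d_1AK+\sigma_0kA^3)\\
&+\eps^4\big[d_2A(\partial A)^2+(d_3+d_4A^2+d_5n)\partial^2A+d_7\partial n\,\partial A+R_1\big],\\
G={}&i\eps^2\big[(c_0+c_1A^2+c_2n)\nabla b+c_3b^2\overline{\nabla b}+(c_9A\partial A+\eps q)b\big]\\
&+\eps^4\big[(c_5A\partial^2A+c_6(\partial A)^2)b+c_7A\partial A\,\nabla b+e^{-i\theta}R_2\big].
\end{align*}

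\begin{lemma}\label{rolls}
For small $\eps,k,\omega$, system (\ref{N}) has a solution $U_-=(a_-,b_-e^{-i\theta})$ with $a_->0$ and $b_-$ constant, and a solution $U_+=(0,b_+(\theta))$ with $b_+$ $2\pi$-periodic. They satisfy
\[
a_-^2=1-\frac{k^2}4+O(\eps^2|k|+\eps^4),\quad b_-=O(\eps^8),\quad \|b_+-1\|_{C^2}=O(\omega^2+\eps^4).
\]
They are $C^1$ in $(k,\omega,\zeta)$ with values in $C^2$, and their derivatives in $k$ and $\omega$ are $O(|k|+|\omega|+\eps^2)$. The $C^2$ norms refer to the variable $t$.
\end{lemma}

These are the two sets of rolls. The proof is in Appendix \ref{A2}.

\subsection{The limiting profile and its corner}

Let $W(B)=\frac14(1-B^2)^2-\frac14(1-gB^2)_+^2$, which is positive on $(0,1)$. Define $B_0$, $p$ and $A_0$ by
\[
B_0'=\sqrt{2W(B_0)},\quad B_0(0)=g^{-1/2},\qquad p=gB_0^2-1,\qquad A_0=\sqrt{(-p)_+}.
\]
The function $B_0$ is a scaled and translated sech for $t\le0$, and a scaled and translated tanh for $t\ge0$. It is $C^2$, and $B_0''=B_0(B_0^2+gA_0^2-1)$. For $t\le0$, both $B_0$ and $B_0'$ are comparable to $e^{\sqrt{g-1}\,t}$. For $t\ge0$, $B_0'$ is comparable to $e^{-\sqrt2t}$. Put
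\[
\beta=p'(0)=(g-1)\sqrt{2/g},\qquad h=(\eps^4/\beta)^{1/5},\qquad \rho(t)=\min(1,h+|t|).
\]
The profile $A_0$ has a square-root corner at $t=0$. There we use $s=t/h$ and $A=\sqrt{\beta h}\,a(s)$, which leads to the equation
\[
\mathcal P(a):=a_{ssss}+(a^2+s)a=0 .
\]
Write $a_\infty(s)=\sqrt{(-s)_+}$.

\begin{lemma}\label{corner}
For all large $L$ there is a smooth function $a_L$, equal to $a_\infty$ for $|s|\ge L$, such that $|a_L-a_\infty|\le C$ uniformly in $L$,
\begin{equation}\label{49}
\int_{-\infty}^0(a_L^2+s)^2\,ds\le\frac49,
\end{equation}
and $\delta_L:=\|(1+|s|)^{-1/2}\mathcal P(a_L)\|_{L^2}\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The functional
\[
E(a)=\int_\R\Big(\tfrac12a_{ss}^2+\tfrac14\big[(a^2+s)^2-s_+^2\big]\Big)ds
\]
has a nonnegative integrand. Take the $C^1$ function equal to $\sqrt{-s}$ for $s\le-1$, to $(3-s)^2/16$ on $[-1,3]$, and to $0$ for $s\ge3$. Its energy is $\frac3{64}+\frac{11}{180}<\frac19$. A minimizing sequence is bounded in $H^2_{loc}$, so by lower semicontinuity $E$ has a minimizer $a$. It is smooth, solves $\mathcal P(a)=0$, and satisfies (\ref{49}).

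On $[-j-1,-j]$, as $j\to\infty$, the function $a$ is within $o(1)$ of an affine function, and $|a|$ is within $o(1)$ of $\sqrt j$ in $L^2$. So $a$ has no zero there for large $j$. Changing its sign if necessary, we have $a>0$ near $-\infty$.

Since $E(a)<\infty$, the difference $\phi=a-a_\infty$ satisfies $|s|^{1/2}\phi,\ \phi_{ss}\in L^2(|s|>1)$. In particular $\phi$ is bounded. The equation gives $|s|^{-1/2}\phi_{ssss}\in L^2(|s|>1)$, and by interpolation the same holds for the lower derivatives.

Put $a_L=a_\infty+\chi(s/L)\phi$, where $0\le\chi\le1$ is smooth, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. Then $|a_L^2+s|\le|a^2+s|$ for $s<0$, which gives (\ref{49}). Finally $\mathcal P(a_L)$ vanishes for $|s|\le L/2$. Elsewhere it is bounded by $C(|s|^{-7/2}+|s||\phi|+\sum_{j\le4}|\partial_s^j\phi|)$. Hence $\delta_L\to0$.
\end{proof}

The function $m(t)=\sqrt{p(t)/\beta t}$, $t<0$, extends smoothly across $0$, with $m(0)=1$. Define
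\[
\bar A(t)=\sqrt{\beta h}\,m(t)\,a_L(t/h)\ \ (t\le Lh),\qquad \bar A(t)=0\ \ (t\ge Lh),\qquad \bar U=(\bar A,B_0).
\]
Until $L$ is fixed in Section \ref{S5}, constants $C,c$ are independent of $L$ and $\eps$, and $C_L$ may depend on $L$. The symbol $o(1)$ refers to $\eps\to0$ with $L$ fixed. We have $\bar A=A_0$ for $|t|\ge Lh$, and
\begin{equation}\label{Abar}
|\bar A|\le C\rho^{1/2},\qquad|\bar A^{(j)}|\le C_L\rho^{1/2-j}e^{-\sqrt{g-1}\,|t|}\quad(1\le j\le4).
\end{equation}

\subsection{Change of variables}

Take smooth cut-offs $\chi_\pm$, equal to $0$ for $\pm t\le\frac12$ and to $1$ for $\pm t\ge1$. We look for
\begin{equation}\label{ansatz}
U=\bar U+\chi_-(U_--M_-)+\chi_+(U_+-M_+)+(u,y),\qquad y=v+iw,\quad v(0)=0 .
\end{equation}
The condition $v(0)=0$ fixes the position of the wall. In exchange, $v'$ may jump at $0$, and we first solve (\ref{N}) only for $t\ne0$.

Let $\|\cdot\|$ be the norm of $L^2(e^{2\eta|t|}dt)$, where $0<\eta<\min(\sqrt{g-1},\sqrt2)$ is chosen in Lemma \ref{linear}. Let $\mathcal X$ be the space of $V=(u,y,\omega)$ such that $u\in H^4$, $w\in H^2$, $v\in H^1\cap H^2(\R\setminus\{0\})$, $v(0)=0$, and the first norm below is finite. Let $\mathcal Y$ be the space defined by the second norm:
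\begin{align*}
\|V\|_{\mathcal X}&=\|\rho^{1/2}u\|+\eps^2\|u''\|+\eps^4\|u''''\|+\|y\|+\|y'\|+\|\rho^{1/4}y''\|+|\omega|,\\
\|(F_1,F_2)\|_{\mathcal Y}&=\|\rho^{-1/2}F_1\|+\|\rho^{1/4}F_2\|.
\end{align*}
For $\|V\|_{\mathcal X}\le1$ we have $\|u\|\le h^{-1/2}$, and
\begin{equation}\label{emb}
\begin{gathered}
|y|+|y'|\le Ce^{-\eta|t|},\quad |u|+h|u'|\le Ch^{-1}e^{-\eta|t|},\quad\|\rho^{1/4}u'\|\le Ch^{-5/4},\\
\|X(u)\|\le Ch^{-1/2},\qquad|X(u)|\le Ch^{-9/8}e^{-\eta|t|},
\end{gathered}
\end{equation}
where $X(u)=(u,\eps u',\eps^2u'',\eps^3u''')$. These are the usual interpolation inequalities on intervals of lengths $1$, $h$, $(h^5/\rho)^{1/4}$, $\eps$ and $\eps$ respectively. The first one uses that $\int_{-1}^1\rho^{-1/2}$ is bounded.

A wall is \emph{$\Lambda$-primary} if, after a translation of the underlying autonomous system, it has the form (\ref{ansatz}) for some $\zeta$, with
\begin{equation}\label{primary}
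|k|\le h,\qquad\|V\|_{\mathcal X}\le\Lambda h^{3/2}.
\end{equation}
Replacing $a_L$ by another smooth function equal to $a_\infty$ outside a bounded set changes $\bar A$ by $O(h^{3/2})$ in this norm. So it only changes $\Lambda$.

\subsection{Properties of the linear operator}

The principal part of $D_V\mathcal N$ is
\[
\mathcal LV=\begin{pmatrix}\eps^4u''''+(3\bar A^2+p)u+2g\bar AB_0v\\[2pt]
-v''+(3B_0^2+g\bar A^2-1)v+2g\bar AB_0u+i\big(-w''+\frac{B_0''}{B_0}w-2\omega B_0'\big)\end{pmatrix}.
\]

\begin{lemma}\label{linear}
There are $\eta$ and $C$ such that, for $L$ large and $\eps\le\eps_0(L)$, the operator $\mathcal L:\mathcal X\to\mathcal Y$ is invertible and $\|\mathcal L^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The equations for $(u,v)$ correspond to the quadratic form
\[
Q=\int\eps^4u''^2+(3\bar A^2+p)u^2+4g\bar AB_0uv+v'^2+(3B_0^2+g\bar A^2-1)v^2
\]
on $\{(u,v)\in H^2\times H^1:v(0)=0\}$. Let $Q_0=\int\eps^4u''^2+\rho u^2+v'^2+v^2$. Then $|Q|\le CQ_0$, and we first show that $Q\ge cQ_0$.

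\emph{The component $v$.} The function $\psi=B_0'>0$ solves $\psi''=W''(B_0)\psi$ for $t\neq0$, where
\[
W''(B_0)=3B_0^2+gA_0^2-1-2g^2B_0^2\mathbf 1_{t<0}.
\]
Put $\xi=v'-v\psi'/\psi$. Since $v(0)=0$, we have $\int v'^2+W''(B_0)v^2=\int\xi^2$ and $v(t)=\int_0^t\psi(t)\psi(\tau)^{-1}\xi(\tau)d\tau$. This kernel is at most $Ce^{-c|t-\tau|}$. Hence, for some $\lambda>0$,
\[
\int v'^2+W''(B_0)v^2\ge\lambda\int v'^2+v^2 .
\]

\emph{The coupling.} Fix $\vartheta\in(0,1)$ with $2g^2\vartheta/(1-\vartheta)\le\lambda/2$. For $t<-Lh$ we have $3\bar A^2+p=2|p|$ and
\[
4g|\bar AB_0uv|\le2(1-\vartheta)|p|u^2+2g^2(1-\vartheta)^{-1}B_0^2v^2 .
\]
For $t>Lh$ there is no coupling. On $|t|\le Lh$ we have $\int v^2\le(Lh)^2\int v'^2$. Therefore
\[
Q\ge\frac\lambda2\int(v'^2+v^2)\,dt+\beta h^2\int(u_{ss}^2+Pu^2)\,ds-o(1)Q_0,
\]
where $\beta hP=2\vartheta|p|$ for $s<-L$, and $\beta hP=3\bar A^2+p$ otherwise.

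\emph{The component $u$.} For $|s|>L$ we have $P\ge c\rho/h$ and $\rho/h\ge L$. Hence $P\ge1+\gamma\rho/h$ there, if $\gamma\le c/2$ and $L\ge2/c$. For $|s|\le L$ we have $P=3a_L^2+s+o(1)$ and $\rho/h=1+|s|$. Using $-3r\le1+\frac94r^2$ with $r=a_L^2+s$ when $s<0$, we get
\[
1-3a_L^2-s\le\begin{cases}2-2|s|+\frac94(a_L^2+s)^2,&s<0,\\ 1-s,&s>0.\end{cases}
\]
So (\ref{49}) gives
\[
\int(1+\gamma\rho/h-P)_+\,ds\le1+1+\tfrac12+C\gamma+o(1).
\]
On the other hand, Fourier inversion and $\int(1+\xi^4)^{-1}d\xi=\pi/\sqrt2$ give
\[
2\sqrt2\,\sup u^2\le\int(u_{ss}^2+u^2)\,ds .
\]
Combining the last two inequalities,
\[
\int(1-\gamma)u_{ss}^2+(P-\gamma\rho/h)u^2\,ds\ge\big(2\sqrt2(1-\gamma)-\tfrac52-C\gamma-o(1)\big)\sup u^2 .
\]
Since $2\sqrt2>\frac52$, this is nonnegative for a small fixed $\gamma$. Thus $Q\ge cQ_0$.

\emph{Weights.} Conjugation by $\cosh\eta t$ changes the bilinear form by at most $C\eta$ relative to $Q_0$, because $\eps^4\int(u^2+u'^2)\le CQ_0$. Fix $\eta$ small. The norm of $\mathcal Y$ dominates the weighted dual norm, since $\int\rho^{-1/2}v^2\le C\int(v'^2+v^2)$. The Lax-Milgram theorem then gives a unique solution $(u,v)$, with bounded weighted energy. The two equations bound $\eps^4\|u''''\|$ and $\|\rho^{1/4}v''\|$.

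\emph{The unknowns $w,\omega$.} Let $F=\Im F_2$ and $w=B_0\phi$. The equation reads $(B_0^2\phi')'=-B_0(F+2\omega B_0')$. Since $2\int B_0B_0'=1$, its only decaying solution is
\[
\omega=-\int B_0F,\qquad B_0^2\phi'=\int_t^\infty B_0(F+2\omega B_0'),\qquad\phi=-\int_t^\infty\phi' .
\]
For $t<0$, write the middle integral as $-\int_{-\infty}^t$. After inserting the weight, the kernels giving $B_0\phi'$ from $F+2\omega B_0'$, and $w$ from $B_0\phi'$, are at most $Ce^{-c|t-\tau|}$. On each unit interval the $L^1$ norm of $F$ is bounded by $C$ times the $L^2$ norm of $\rho^{1/4}F$. This bounds $|\omega|+\|w\|+\|w'\|$, and the equation bounds $\|\rho^{1/4}w''\|$.
\end{proof}

\section{Estimates for the remaining terms}\label{S4}

We now regard $\mathcal N$, evaluated on (\ref{ansatz}) for $t\ne0$, as a function of $(V,k,\zeta)$.

\begin{lemma}\label{nonlin}
Let $0<r\le1$, $\|V\|_{\mathcal X}\le rh^{3/2}$ and $|k|\le h$. Then $\mathcal N$ is $C^1$ with values in $\mathcal Y$, and uniformly in $(k,\zeta)$,
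\begin{gather*}
\|\mathcal N(0)\|_{\mathcal Y}\le\big(C\delta_L+CL^{-7/2}+o(1)\big)h^{3/2},\\
\|D_V\mathcal N-\mathcal L\|\le Cr+o(1),\qquad\|\partial_k\mathcal N\|_{\mathcal Y}\le C_Lh^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
By (\ref{emb}), $X$, $b$ and $\nabla b$ are bounded. Since $U_\pm$ solve (\ref{N}), we may replace each term $\Phi$ of $\mathcal N$ by
\[
\Phi^\circ=\Phi(U)-\chi_-\Phi(U_-)-\chi_+\Phi(U_+).
\]
For $\pm t\ge1$ this equals $\int_0^1D\Phi(U_\pm+\tau Z)Z\,d\tau$, where $Z=\bar U-M_\pm+(u,y)$ lies in the weighted spaces. Together with (\ref{emb}), this shows that $\mathcal N$ is $C^1$. We treat the terms in three groups.

\emph{Bounded terms.} Let $\Phi$ be a $C^2$ function of $(\theta,X,b,\nabla b,k)$ with uniform bounds. By (\ref{emb}) and $\int_{-1}^1\rho^{-1}\le C\ell$, both $\Phi^\circ$ and $\partial_k\Phi^\circ$ are $O(\sqrt\ell)$ in $\mathcal Y$, and $D_V\Phi^\circ=O(h^{-1})$. The terms $k^2A/4$, $\omega^2b$, $f$, and $G$ without its $c_9$ term, are such functions multiplied by $k^2$, $\omega^2$ or $\eps^2$. Each of these factors is $O(h^2)$. So they contribute $O(h^2\sqrt\ell)$ to the first estimate and $O(h\sqrt\ell)$ to the other two.

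\emph{Other small terms.} Recall that $\eps^2=\sqrt\beta\,h^{5/2}$. By (\ref{Abar}), $\eps^2\|\rho^{-1/2}\bar A''\|\le C_Lh$. Also $\eps^2\|\rho^{-1/2}u''\|\le h^{-1/2}\|V\|_{\mathcal X}$. Hence $k\eps^2\partial^2A$ contributes $O(h^2)$, $O(h^{1/2})$ and $O(h)$ to the three estimates.

Next, $\|AA'\|\le C_L$, and the derivative of $AA'$ in $V$ is $O(h^{-3/2})$. So the $c_9$ term is $O(\eps^2)$, and its derivatives are $O(h)$.

The terms $(\nu^4-1)\eps^4A''''$, $(1-\nu^2)b''$ and $2i(1-\nu)\omega b'$ vanish at $V=0$, and their derivatives are $O(\eps^2)$.

\emph{The principal terms.} There remains
\[
\mathcal N^0=\big(\eps^4A''''+A(A^2+gn-1),\ -b''-2i\omega b'+b(n+gA^2-1)\big).
\]
Consider the difference between $(\mathcal N^0)^\circ$ and $\mathcal N^0(\bar U+(u,y))$. Each of its terms contains a factor $U_\pm-M_\pm$, or a derivative of it. Each is also either supported in $\frac12\le|t|\le1$ or contains a factor $Z$. By Lemma \ref{rolls} this difference is $O(h^2)$, and its derivatives in $(V,k)$ are $O(h)$.

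We evaluate $\mathcal N^0(\bar U)$. Its first component vanishes for $t\ge Lh$. For $t\le-Lh$ it equals $\eps^4A_0''''$, which contributes at most $Ch^5(Lh)^{-7/2}$. For $|t|\le Lh$ it equals $(\beta h)^{3/2}(\mathcal P(a_L)+O_L(h))$, which contributes $(C\delta_L+o(1))h^{3/2}$. The second component is $gB_0(\bar A^2-A_0^2)$. It is $O_L(h)$ and is supported in $|t|\le Lh$, so it contributes $O_L(h^{7/4})$.

Finally, $|u|\le Cr\rho^{1/2}$, $|\bar A|\le C\rho^{1/2}$ and $|y|+|y'|+|\omega|\le Ch^{3/2}$. Compare the coefficients of the linearization of $\mathcal N^0$ at $\bar U+(u,y)$ with those of $\mathcal L$. The coefficient of $u$ in the first row changes by at most $(Cr+o(1))\rho$. Those coupling $u$ and $y$ change by at most $(Cr+o(1))\rho^{1/2}$. Those of $y$ and $y'$ in the second row change by at most $Cr+o(1)$, and that of $\omega$ by $-2iy'$. This gives the second estimate.
\end{proof}

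\section{Bifurcation equation}\label{S5}

\subsection{Resolution with respect to $V$}

Choose $r$ small, then $L$ large, then $\eps$ small. By Lemmas \ref{linear} and \ref{nonlin}, the map $V\mapsto V-\mathcal L^{-1}\mathcal N(V)$ is a contraction of the ball $\|V\|_{\mathcal X}\le rh^{3/2}$, with constant $\frac12$. For $|k|\le h$ and $\zeta\in\R/2\pi\mathbb Z$ we obtain a $C^1$ family $V(k,\zeta)$ solving (\ref{N}) for $t\ne0$, with
\begin{equation}\label{dk}
\|\partial_kV\|_{\mathcal X}\le Ch^{1/2}.
\end{equation}
From now on $L$ is fixed, and constants may depend on $L$ and $\Lambda$.

\subsection{Two balance laws}

Define
\begin{align*}
H={}&\eps^4\big(\partial^3A\,\partial A-\tfrac12(\partial^2A)^2\big)-\tfrac12k\eps^2(\partial A)^2-\tfrac12|\nabla b|^2\\
&+\tfrac14(A^4+2gA^2n+n^2)-\tfrac12(A^2+n)+\tfrac18k^2A^2 .
\end{align*}
Wherever (\ref{N}) holds,
\begin{equation}\label{laws}
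\partial K=\Im(\overline bG),\qquad\partial H=f\,\partial A-\Re(G\,\overline{\nabla b}).
\end{equation}

\begin{lemma}\label{balance}
Suppose that (\ref{primary}) holds, and that (\ref{N}) holds for $t\ne0$. Put $J=H(0+)-H(0-)$. Then $|\omega|\le C\eps^2$, the function $U$ is a wall if and only if $J=0$, and
\begin{equation}\label{J}
8J=-k^2+\Gamma\eps^4\ell+O(\eps^4+\eps^2|k|+k^4).
\end{equation}
\end{lemma}

\begin{proof}
Write $A=\bar A+\tilde u$. By (\ref{emb}) and Lemma \ref{rolls},
\begin{gather*}
|\tilde u|+h|\tilde u'|\le Ch^{1/2},\qquad\|\rho^{1/4}\tilde u'\|\le Ch^{1/4},\qquad\|A''\|\le Ch^{-1},\\
|b-B_0|+|b'-B_0'|\le Ch^{3/2}.
\end{gather*}
All integrals below are over $[-T,T]$, where $T=5\ell/\eta$. With (\ref{Abar}) we get $|A|\le C\rho^{1/2}$, $|A'|\le Ch^{-1/2}$ and
\[
\int|A'|+|\nabla b|\le C,\qquad\int A'^2\le C\ell,\qquad\int|A'|^3\le Ch^{-1/2}.
\]
At $t=\pm T$, the values of $(X,A',b,b')$ are within $O(\eps^4)$ of their values on $U_\pm$.

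Let $\Delta=O(h^{3/2})$ be the jump of $v'$ at $0$. The only term of $H$ that jumps is $-\frac12|\nabla b|^2$, so $J=-\Delta(B_0'(0)+o(1))$. Thus $J=0$ if and only if $b$ is $C^1$. In that case $U$ solves (\ref{N}) on $\R$ and is a wall.

\emph{Angular momentum.} The bounds above give $\int|G|\le C\eps^2$. Moreover $K(-T)=O(\eps^4)$, and the jump of $K$ at $0$ is $-\nu w(0)\Delta=O(h^3)=O(\eps^2)$. By (\ref{laws}),
\[
|K|\le C\eps^2\quad\text{on }[-T,T].
\]
Since $K(T)=\omega+O(\omega^2+\eps^4)$, we obtain $|\omega|\le C\eps^2$.

\emph{Energy.} Lemma \ref{rolls} now gives
\[
H(T)=-\tfrac14+O(\eps^4),\qquad H(-T)=-\tfrac14+\tfrac18k^2+O(k^4+\eps^4).
\]
Inserting $b\overline{\nabla b}=\frac12\partial n-iK$ in (\ref{laws}), we find
\begin{equation}\label{Hp}
H'=\sigma_0\eps^2kA^3A'+\eps^2K\Psi_1+\eps^4\Psi_2,
\end{equation}
where
\begin{align*}
\Psi_1={}&(2d_1-c_9)AA'-c_3n'-\eps q/\nu,\\
\Psi_2={}&\nu^2\big[d_2AA'^3+(d_3+d_4A^2+d_5n)A'A''+d_7n'A'^2-\tfrac12n'(c_5AA''+c_6A'^2)\big]\\
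&+R_1A'-c_7AA'|\nabla b|^2-\nu^{-1}\Re(e^{-i\theta}R_2\overline{\nabla b}).
\end{align*}
The first two terms of (\ref{Hp}) have integrals $O(\eps^2|k|)$ and $O(\eps^4)$. The last line of $\Psi_2$ has a bounded integral.

In the bracket, integrate the terms in $A'A''$ by parts, and write $AA''=(AA')'-A'^2$. The integral of $n'(AA')'$ is bounded. To see this, integrate by parts on each side of $0$, and use $|AA'(0)|\le C$, $|n''|\le C(1+|y''|)$ and
\[
\int|y''AA'|\le C\|\rho^{1/4}y''\|\,\|\rho^{1/4}A'\|\le C.
\]
Since $\nu=1+O(\eps^4)$, we are left with
\[
\int\Psi_2=(d_2-d_4)\int AA'^3+\tfrac12(2d_7-d_5+c_5-c_6)\int n'A'^2+O(1).
\]
Replacing $(A,n)$ by $(\bar A,B_0^2)$ in these two integrals costs $O(1)$. Indeed $|\bar A|\bar A'^2\le C|\bar A'|$, and each of
\[
\int|\tilde u||A'|^3,\quad\int|\bar A'\tilde u'|,\quad\int\rho^{1/2}|\tilde u'|^3,\quad\int\tilde u'^2,\quad h^{3/2}\int A'^2
\]
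is bounded. For the second one, use $\|\rho^{-1/4}\bar A'\|\le Ch^{-1/4}$.

The layer $|t|\le Lh$ contributes $O(1)$. For $t<-Lh$ we have $\bar A\bar A'=-p'/2$, $\bar A'^2=p'^2/4|p|$ and $(B_0^2)'=p'/g$. Since $p=\beta t+O(t^2)$ and $\log(1/h)=\frac45\ell+O(1)$,
\begin{equation}\label{logs}
\int AA'^3=-\frac{\beta^2}{10}\ell+O(1),\qquad\int n'A'^2=\frac{\beta^2}{5g}\ell+O(1).
\end{equation}
Hence $\int\Psi_2=-\Gamma\ell/8+O(1)$. As $J=H(T)-H(-T)-\int H'$, this proves (\ref{J}).
\end{proof}

\subsection{Final bifurcation equation}

\begin{proof}[Proof of Theorem \ref{T}]
If $J=0$ and $|k|\le h$, then (\ref{J}) first gives $|k|\le C\eps^2\sqrt\ell$, and then
\begin{equation}\label{sel}
k^2=\Gamma\eps^4\ell+O(\eps^4\sqrt\ell).
\end{equation}
Together with $|\omega|\le C\eps^2$, this proves (ii).

Now let $\Gamma>0$, and let $J(k,\zeta)$ be the jump for the solution $V(k,\zeta)$. It is a $C^1$ function. By (\ref{J}), $J(0,\zeta)>0$ and $J(\pm h,\zeta)<0$. So for each $\zeta$ there is a zero of each sign, and it satisfies (\ref{sel}).

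It remains to show that these zeros are simple. Denote $\partial_k$ by a dot. By (\ref{dk}), (\ref{emb}) and Lemma \ref{rolls},
\[
|\dot b|+|\dot b'|+|\dot K|\le Ch^{1/2},\quad|\dot A|\le Ch^{-1/2},\quad\|\dot A'\|\le Ch^{-1},\quad\|\dot A''\|\le Ch^{-2},
\]
and $\dot X$ is bounded in $L^2(-T,T)$. The Cauchy-Schwarz inequality and the bounds in the proof of Lemma \ref{balance} give
\[
\int|\dot\Psi_1|+|\dot\Psi_2|\le Ch^{-2}\sqrt\ell\le C\eps^{-2}.
\]
Recall that $|K|\le C\eps^2$, that $\int|\Psi_1|\le C$, and that $A^3A'$ is an exact derivative. Then (\ref{Hp}) gives $\partial_k\int H'=O(\eps^2)$.

At $t=T$, both $\nabla b$ and $n-1$ are $O(\eps^2)$, so $\partial_kH(T)=O(\eps^2)$. At $t=-T$, both $\nabla b$ and $A^2-1+k^2/4$ are $O(\eps^2)$, so $\partial_kH(-T)=k/4+O(\eps^2+|k|^3)$. Therefore
\[
\partial_kJ=-k/4+O(\eps^2+|k|^3).
\]
At a zero of $J$ we have $|k|\sim\eps^2\sqrt{\Gamma\ell}$, so $\partial_kJ$ is nonzero and has the sign of $-k$. Hence there is exactly one zero of each sign. It is $C^1$ in $\zeta$ by the implicit function theorem.

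Finally, $\Re b$ is $C^1$-close to $B_0$, so it takes the value $g^{-1/2}$ only at $t=0$. Thus $\zeta$ is the phase of the rolls relative to the wall, and not a translation of the whole solution. This proves (i).
\end{proof}

\begin{remark}\label{last}
For $k=0$ and $f=G=0$ the fixed point is real, and $H=-\frac14$ on both half-lines. So $J=0$, and we obtain a heteroclinic $(A_*,B_*)$ of (\ref{trunc}) for every $g>1$. By (\ref{logs}), $\int A_*(\partial_xA_*)^3dx\sim-\beta^2\eps^2\ell/10$.

In \cite{Io}, $\gamma_1$ is defined by $\gamma_1^2=\frac83\eps^{-4/5}|(d_2-d_4)\int A_*(\partial_xA_*)^3dx|$. For this heteroclinic and $d_2\ne d_4$, it is therefore of order $\eps^{3/5}\sqrt\ell$. With that value, the walls of Theorem \ref{T} satisfy (\ref{claim}) for $e^{-\varphi}\le\eps^{-2/5}\ell^{-1/2}$, because the error term absorbs the main one. At $e^{-\varphi}=\eps^{-2/5}$, formula (\ref{claim}) fails for every primary wall, whatever the sign of $\Gamma$.
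\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{P}}

Let $c\in\R$ and $\sigma\in\{0,1\}$. Put $k=k_-$, $\mu=c\eps^2$, $\tilde k=k+\mu k^2/4$ and
\[
F=A(1-k^2/4-A^2-g|B|^2)-\sigma\eps^4A^5 .
\]
Consider the system
\begin{equation}\label{ex}
A_{xxxx}-\tilde kA_{xx}=F+\mu F_{xx},\qquad B_{xx}=\eps^2B(-1+gA^2+|B|^2).
\end{equation}
Expand $F_{xx}$ and eliminate $B_{xx}$. Then (\ref{ex}) takes the form (\ref{sys}), and also the form displayed in \cite{Io}, with $\widehat g=0$ and
\[
d_2=-6c,\quad d_3=c,\quad d_4=-3c,\quad d_5=-gc,\quad d_7=-2gc .
\]
So $d_2-d_4=-3c$ is arbitrary. The rolls are $(a,0)$ with $a\ne0$, and $(0,be^{i\eps k_+x/2})$ with $|b|^2=1-k_+^2/4$.

Suppose that there is a wall. The quantity $\Im(\overline BB_x)$ is constant and tends to $0$ at $-\infty$. Hence $k_+=0$, and $|B|\to1$, $B_x\to0$ at $+\infty$.

Write $\equiv$ for equality up to the derivative of a quadratic form in $(A_x,A_{xx},A_{xxx},F,F_x)$. Such a form tends to $0$ at both ends. Multiplying the first equation of (\ref{ex}) by $A_x$, $A_{xxx}$ and $F_x$ in turn gives
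\[
FA_x\equiv-\mu FA_{xxx},\qquad FA_{xxx}\equiv\mu F_xA_{xxxx},\qquad F_xA_{xxxx}\equiv-\tilde kFA_{xxx}.
\]
Since $1+\mu\tilde k\ne0$, it follows that $FA_x\equiv0$. But $-FA_x$ is the derivative of
\[
\tfrac14(A^2+|B|^2-1)^2+\tfrac12(g-1)A^2|B|^2+\tfrac18k^2A^2+\tfrac16\sigma\eps^4A^6-\frac{|B_x|^2}{2\eps^2}.
\]
This function therefore has the same limit at both ends, that is,
\[
\tfrac14(a^2-1)^2+\tfrac18k^2a^2+\tfrac16\sigma\eps^4a^6=0 .
\]
For $\sigma=1$ this is impossible. For $\sigma=0$ it forces $k=0$.\ \rule{0.5em}{0.5em}

\subsection{Proof of Lemma \ref{rolls}}\label{A2}

\emph{The equilibrium at $-\infty$.} For $b=\eps^4\tilde b\,e^{-i\theta}$ with $\tilde b$ constant, we have $\nabla b=-ib/2\eps^2$. With $A=a$ constant, (\ref{N}) becomes
\[
a(a^2-1+k^2/4)=O(\eps^2|k|+\eps^4),\qquad\tilde b=O(\eps^4).
\]
The right-hand sides do not depend on $\theta$ or $\omega$, and their derivatives in $(a,\tilde b,k)$ are $O(\eps^2)$. The implicit function theorem at $(a,\tilde b)=(1,0)$ gives $U_-$ and its estimates.

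\emph{The periodic solution at $+\infty$.} The first equation of (\ref{N}) holds for $A=0$, since $R_1$ is odd in $X$. Put $b=1+y$, where $y$ is $2\pi$-periodic in $\theta$ and $y(-\theta)=\overline{y(\theta)}$. The second equation becomes
\[
y''-2\Re y=(1-\nu^2)y''-2i\nu\omega y'+\omega^2(1+y)+O(|y|^2)+G .
\]
By reversibility, the right-hand side has the same symmetry as $y$. The left-hand side acts as $d^2/dt^2-2$ on the even function $\Re y$, and as $d^2/dt^2$ on the odd function $\Im y$. The period in $t$ is $4\pi\eps^2$. So this operator has an inverse from $C^0$ to $C^2$ which is bounded uniformly in $\eps$.

Near $y=0$ the right-hand side has a small Lipschitz constant from $C^2$ to $C^0$. At $y=0$ it is $O(\omega^2+\eps^4)$. The contraction principle gives $b_+$ and its bound. At the fixed point, the derivatives of the right-hand side in $k$ and $\omega$ are $O(|\omega|+\eps^2)$, which gives the bounds on the derivatives. The equation shows that $b_+$ is $C^3$, which gives the differentiability in $\zeta$.\ \rule{0.5em}{0.5em}

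\end{document}
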